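# The singularity category of $C^*(BG)$ by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenlees showed that the singularity category of $C^*(BG)$ is the bounded derived category of the $\Omega$-Tate spectrum, for $G$ finite or compact Lie with orientable adjoint representation. We give a short proof by exhibiting an inverse functor, the connective cover. The proof also shows that this bounded derived category consists simply of the modules whose homotopy groups are each finite dimensional. We include a direct proof of the Greenlees–Stevenson Koszul duality on which the theorem depends. The topological inputs are the Eilenberg–Moore theorem and Poincaré duality.

## 1. The theorem

Let $k$ be a field of characteristic $p>0$. Let $G$ be a compact Lie group whose adjoint representation is $k$-orientable: either $p=2$, or $G$ preserves the orientation of its Lie algebra. Every finite group qualifies. Embed $G$ in a connected compact Lie group $U$. With coefficients in $k$, put

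$$S=C^*(BU),\qquad R=C^*(BG),\qquad Q=k\otimes_SR\simeq C^*(U/G),$$

$$\mathcal D=\operatorname{End}_Q(k)\ \longrightarrow\ \mathcal E=\operatorname{End}_R(k)\simeq C_*(\Omega (BG^\wedge_p)).$$

Call a module $N$ over $\mathcal D$ or $\mathcal E$ *null* if $\operatorname{Hom}(k,N)\simeq0$. Every module $M$ sits in a functorial triangle
$$\Gamma M\to M\to LM,$$
characterised by the conditions that $\Gamma M$ lies in the localizing subcategory $\operatorname{Loc}(k)$ generated by $k$ and that $LM$ is null. The ring $L\mathcal E$ is the *$\Omega$-Tate spectrum*.

An $A$-module is *small* if it lies in $\operatorname{thick}(A)$, the thick subcategory generated by $A$. Following [GS, G], define full subcategories of the derived categories:

- $\mathsf D^b(R)$ consists of the $R$-modules that are small over $S$;
- $\mathsf D^b(\mathcal E)$ consists of the $\mathcal E$-modules that are small over $\mathcal D$;
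- $\mathsf D^b(L\mathcal E)$ consists of the $L\mathcal E$-modules that are small over $L\mathcal D$.

The singularity and cosingularity categories are
$$\mathsf D_{sg}(R)=\mathsf D^b(R)/\operatorname{thick}(R),\qquad \mathsf D_{csg}(\mathcal E)=\mathsf D^b(\mathcal E)/\operatorname{thick}(k).$$

**Theorem.**

(a) *There are equivalences of triangulated categories*
$$\mathsf D_{sg}(R)\ \xleftarrow[\ \simeq\ ]{\ \operatorname{Hom}_{\mathcal E}(k,-)\ }\ \mathsf D_{csg}(\mathcal E)\ \xrightarrow[\ \simeq\ ]{\ L\mathcal E\otimes_{\mathcal E}-\ }\ \mathsf D^b(L\mathcal E).$$

(b) *The inverse of the right-hand equivalence is the connective cover $\tau_{\ge0}$. An $L\mathcal E$-module $N$ lies in $\mathsf D^b(L\mathcal E)$ if and only if each $\pi_iN$ is finite dimensional.*

Our definition of $\mathcal D$ is that of [GS]. In [G] this ring is written $C_*(\Omega((U/G)^\wedge_p))$. The two agree when $\pi_1(U/G)$ is finite, for instance when $U$ is special unitary. In general it is $\operatorname{End}_Q(k)$ over which $k$ is small, as [G] requires. For example, if $G=1$ and $U=S^1$, then $\operatorname{End}_Q(k)=k[[t]]$, whereas the chains give the abstract group algebra $k[\mathbb Z_p]$. Our proof covers every $U$.

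### Previous work

The equivalence $\mathsf D_{sg}(R)\simeq\mathsf D_{csg}(\mathcal E)$ is due to Greenlees and Stevenson [GS, 9.1 and 9.10]. They prove it using a "symmetric Gorenstein context" of six rings, derived completions, and eight commutation relations between functors. Gao and Gao [GG] have related results for Koszul dual pairs of smooth and proper dg categories, but $R$ is rarely proper.

The second equivalence, and with it (a), is the main theorem of Greenlees [G, Theorem 9.5 and Corollary 9.6]. His proof, the only one I know, has four stages:

1. prove Gorenstein duality for $\mathcal E$, using the Gorenstein property of $R$ and its Morita invariance from [DGI];
2. deduce finiteness properties of $\pi_*L\mathcal E$ and then of $\pi_*L\mathcal D$;
3. show by induction on cells that truncations of small $L\mathcal D$-modules are small over $\mathcal D$;
4. treat separately the kernel of the functor, its image, and its effect on morphisms.

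In the last stage, full faithfulness is inferred from $\mathsf D^b(\mathcal E)\cap\operatorname{Loc}(k)=\operatorname{thick}(k)$. For a general Verdier quotient, such an equality shows only that no nonzero object is killed, so a further argument is needed there.

### What is new

The proof given here is new, and so, as far as I know, is the criterion in (b). The idea is to describe finite generation by degrees alone:

> $M\in\mathsf D^b(\mathcal E)$ if and only if $M$ is bounded below, $\Gamma M$ is bounded above, and both are finite dimensional in each degree.

With this description, the Postnikov triangle of a degreewise finite null module *is* a localization triangle, and $\tau_{\ge0}$ is visibly inverse to $L$ (Proposition 1). This replaces stages 3 and 4. We never compute morphisms in a Verdier quotient, and we need nothing about the homotopy groups of $\mathcal D$ or $L\mathcal D$.

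The comparison that proves this description (Proposition 6) also gives the Greenlees–Stevenson equivalence. No result of [G] or [GS] is used. Gorenstein duality for $\mathcal E$ comes out as a by-product (§7).

Inverting a quotient functor by truncation goes back to Serre [Se] and Artin–Zhang [AZ] for graded modules. Amiot [Am] uses truncations to compute morphisms in cosingularity categories, and Greenlees uses $\tau_{\ge0}$ for essential surjectivity. Lemmas 2 and 3 are standard in kind, and Lemma 4(d) is the argument of [DGI, 4.10]. All are proved below.

## 2. Conventions and classical inputs

Rings are $k$-algebra spectra, modules are left modules, and all functors are derived. The rings $S,R,Q$ are commutative and augmented. Put $X^\vee=\operatorname{Hom}_k(X,k)$.

Write $X\ge m$ if $\pi_iX=0$ for $i<m$, and $X\le m$ if $\pi_iX=0$ for $i>m$. Call $X$ *finite* if $\pi_*X$ has finite total dimension, and *of finite type* if each $\pi_iX$ is finite dimensional. Over any ring, put

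$$\mathsf F^+=\{\text{bounded below modules of finite type}\},\qquad \mathsf F^-=\{\text{bounded above modules of finite type}\}.$$

These subcategories are thick, and their intersection consists of the finite modules.

We use four classical facts.

**(A) Eilenberg–Moore over $BU$.** The rings $S,R,Q$ are $\le0$ and of finite type, with $\pi_0=k$. Since $BU$ is simply connected, $k\otimes_SR\simeq C^*(U/G)$ and $k\otimes_Sk\simeq C^*(U)$. Both are finite.

**(B) Eilenberg–Moore over $BG^\wedge_p$.** Let $X$ be a connected space with mod $p$ homology of finite type and with $\pi_1X$ a finite $p$-group. Then $C^*(X)$ and $C_*(\Omega X)$ act on $k$, and each is the endomorphism ring of $k$ over the other ([D1], [DGI, 4.22]). Also $C_*(\Omega X)$ is of finite type, by the Serre spectral sequence for the path fibration over the universal cover.

This applies to $X=BG^\wedge_p$, which has the same mod $p$ homology as $BG$ [BK, VII.5]. Thus $R\to\operatorname{End}_{\mathcal E}(k)$ is an equivalence, $\mathcal E\ge0$ is of finite type, and $k$ is the only simple module over $\pi_0\mathcal E=k[\pi_1X]$.

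**(C) Poincaré duality.** The closed manifold $U/G$, of dimension $n$ say, has tangent bundle $U\times_G(\mathfrak u/\mathfrak g)$. Since $U$ is connected, $G$ preserves the orientation of $\mathfrak u$. So $U/G$ is $k$-orientable by the hypothesis on $G$. Its fundamental class gives an equivalence of $Q$-modules $\Sigma^nQ\simeq Q^\vee$.

**(D) Finite localization** ([M], [D2]). Suppose that, over a ring $A$, the subcategory $\operatorname{Loc}(k)$ is generated by a small module. Then $A\to LA$ is a ring map, $L\simeq LA\otimes_A-$, and restriction identifies the $LA$-modules with the full subcategory of null $A$-modules. Lemma 4 checks the hypothesis for $\mathcal D$ and $\mathcal E$.

## 3. Truncation inverts localization

Since $\mathcal E\ge0$, its modules have functorial Postnikov triangles $\tau_{\ge m}M\to M\to\tau_{<m}M$. By Postnikov towers and composition series, $\operatorname{thick}(k)$ consists exactly of the finite $\mathcal E$-modules. Any $X\in\mathsf F^-$ is the homotopy colimit of the finite modules $\tau_{\ge-m}X$, so $\mathsf F^-\subseteq\operatorname{Loc}(k)$.

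Define two thick subcategories of $\mathcal E$-modules:
$$\mathsf B=\{M\in\mathsf F^+ : \Gamma M\in\mathsf F^-\},\qquad \mathsf T=\{\text{null modules of finite type}\}.$$
Note that $\mathsf B$ contains $k$, and hence all finite modules.

**Proposition 1.** *The functor $L$ induces a triangulated equivalence $\mathsf B/\operatorname{thick}(k)\to\mathsf T$, with inverse $\tau_{\ge0}$.*

*Proof.* Let $N\in\mathsf T$. In the triangle
$$\Sigma^{-1}\tau_{<0}N\to\tau_{\ge0}N\to N,$$
the first term lies in $\mathsf F^-\subseteq\operatorname{Loc}(k)$ and the last is null. So this is the localization triangle of $\tau_{\ge0}N$. Hence $\tau_{\ge0}N\in\mathsf B$, and $L\tau_{\ge0}N\simeq N$ naturally.

Let $M\in\mathsf B$. Since $\Gamma M\in\mathsf F^-$, we have $LM\in\mathsf T$, and $M\to LM$ is an isomorphism on $\pi_i$ for large $i$. The natural maps
$$M\longleftarrow\tau_{\ge0}M\longrightarrow\tau_{\ge0}LM$$
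are therefore maps in $\mathsf F^+$ that are isomorphisms on $\pi_i$ for large $i$. Their cofibres are finite, so they are isomorphisms in $\mathsf B/\operatorname{thick}(k)$.

The exact functor $L$ kills $k$, so it descends to the quotient. The natural isomorphism $M\cong\tau_{\ge0}LM$ descends too, by the universal property of the quotient. ∎

It remains to identify $\mathsf B$ and $\mathsf T$ with the categories in the theorem.

## 4. Koszul duality

**Lemma 2.** *Let $A$ be $S$, $R$ or $Q$, and let $V\le m$ be an $A$-module.*

(a) *We have $k\otimes_AV\le m$, and $\pi_mV\to\pi_m(k\otimes_AV)$ is injective. In particular, $k\otimes_AV\simeq0$ implies $V\simeq0$.*

(b) *If $k\otimes_AV$ is finite, then $V$ is small. If $k\otimes_AV\simeq\Sigma^tk$, then $V\simeq\Sigma^tA$.*

(c) *If $V\in\mathsf F^-$, then for every $j$ there is a triangle $V'\to V\to V''$ with $V'\le j$ and $V''\in\operatorname{thick}(k)$. If $V$ is finite, then $V\in\operatorname{thick}(k)$.*

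*Proof.* (a) The bar construction filters $k\otimes_AV$, starting with $V$, with successive quotients $(\Sigma\bar A)^{\otimes s}\otimes_kV$ for $s\ge1$. Here $\bar A\le-1$ is the cofibre of $k\to A$. So the cofibre of $V\to k\otimes_AV$ is $\le m$, which gives the claims.

(b) If $V\not\simeq0$, choose a nonzero class $\Sigma^tA\to V$ of top degree. By (a) it is nonzero in $k\otimes_AV$. Its cofibre is bounded above, and passing to the cofibre lowers $\dim\pi_*(k\otimes_AV)$ by one. When this dimension reaches zero, the module is zero by (a).

(c) Split the injection in (a) by a $k$-linear map $k\otimes_AV\to\Sigma^m\pi_mV$. The adjoint $A$-linear map $V\to\Sigma^m\pi_mV$ is an isomorphism on $\pi_m$, and its target is a finite sum of copies of $\Sigma^mk$. Passing to its fibre removes $\pi_mV$ and leaves the other homotopy groups unchanged. Iterate. ∎

The commuting actions of $R$ and $\mathcal E$ on $k$ give contravariant functors
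$$\Phi V=\operatorname{Hom}_R(V,k)=(k\otimes_RV)^\vee,\qquad \Psi M=\operatorname{Hom}_{\mathcal E}(M,k)$$
between $R$-modules and $\mathcal E$-modules. They are adjoint: $\operatorname{Hom}_{\mathcal E}(M,\Phi V)\simeq\operatorname{Hom}_R(V,\Psi M)$. Put $V^*=\operatorname{Hom}_R(V,R)$. Taking $M=k$ and using (B) gives a natural equivalence of $R$-modules
$$\operatorname{Hom}_{\mathcal E}(k,\Phi V)\simeq V^*.\tag{1}$$

**Lemma 3.** *The functors $\Phi$ and $\Psi$ are inverse dualities between the $R$-modules in $\mathsf F^-$ and the $\mathcal E$-modules in $\mathsf F^+$.*

*Proof.* By Lemma 2(a), $V\le-m$ implies $\Phi V\ge m$. Since $\mathcal E\ge0$, $M\ge m$ implies $\Psi M\le-m$. We have $\Phi k=\mathcal E$ and $\Psi k\simeq R$. So both evaluation maps $V\to\Psi\Phi V$ and $M\to\Phi\Psi M$ are equivalences on $k$, and hence on $\operatorname{thick}(k)$.

Given $V\in\mathsf F^-$ and $m$, take $V'\to V\to V''$ as in Lemma 2(c) with $V'\le-m$. Then $\Phi V''\in\operatorname{thick}(\mathcal E)\subseteq\mathsf F^+$ and $\Phi V'\ge m$. The cofibre of $V\to\Psi\Phi V$ equals that of $V'\to\Psi\Phi V'$, so it is $\le1-m$. As $m$ is arbitrary, $\Phi V\in\mathsf F^+$ and $V\simeq\Psi\Phi V$.

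Given $M\in\mathsf F^+$, use $\tau_{\ge m}M\to M\to\tau_{<m}M$ in the same way. Here $\Psi\tau_{<m}M\in\operatorname{thick}(R)\subseteq\mathsf F^-$ and $\Psi\tau_{\ge m}M\le-m$, and the cofibre of $M\to\Phi\Psi M$ is $\ge m$. So $\Psi M\in\mathsf F^-$ and $M\simeq\Phi\Psi M$. ∎

## 5. Finite generation

For a $Q$-module $Y$, let $\Phi_QY$ be the $\mathcal D$-module $\operatorname{Hom}_Q(Y,k)$. Put $W=\mathcal E\otimes_{\mathcal D}k$, so that $\operatorname{Hom}_{\mathcal E}(W,M)\simeq\operatorname{Hom}_{\mathcal D}(k,M)$.

**Lemma 4.**

(a) *If $Y$ is finite, then $\Phi_QY$ is small over $\mathcal D$. In particular, $k=\Phi_QQ$ is small over $\mathcal D$.*

(b) *For every $Q$-module $Y$, we have $\operatorname{Hom}_{\mathcal D}(k,\Phi_QY)\simeq\Sigma^{-n}Y^\vee$.*

(c) *The $\mathcal E$-module $W$ is small and finite, and $\operatorname{Loc}(W)=\operatorname{Loc}(k)$.*

(d) *For every $\mathcal E$-module $M$, we have $\Gamma M\simeq k\otimes_R\operatorname{Hom}_{\mathcal E}(k,M)$.*

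*Proof.* For $Y=k$, the module $\Phi_QY$ is small, and the natural maps
$$Y\to\operatorname{Hom}_{\mathcal D}(\Phi_QY,k),\qquad \mathcal E\otimes_{\mathcal D}\Phi_QY\to\Phi Y$$
are equivalences. By Lemma 2(c), the same holds for all finite $Y$. This proves (a). Taking $Y=Q$ gives
$$Q\simeq\operatorname{End}_{\mathcal D}(k),\qquad W\simeq\Phi Q\simeq\operatorname{End}_S(k).$$

(b) By adjunction, the first equivalence, and (C),
$$\operatorname{Hom}_{\mathcal D}(k,\Phi_QY)\simeq\operatorname{Hom}_Q(Y,Q)\simeq\Sigma^{-n}\operatorname{Hom}_Q(Y,Q^\vee)\simeq\Sigma^{-n}Y^\vee .$$

(c) The module $W$ is small by (a), and it is finite because $\operatorname{End}_S(k)\simeq C^*(U)^\vee$. So $W\in\operatorname{thick}(k)$. Like any module over the ring $\operatorname{End}_S(k)$, the module $k$ lies in the localizing subcategory generated by that ring. Restricting along $\mathcal E\to\operatorname{End}_S(k)$ gives $k\in\operatorname{Loc}(W)$.

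(d) Put $H=\operatorname{Hom}_{\mathcal E}(k,M)$. Since $H\in\operatorname{Loc}(R)$, we have $k\otimes_RH\in\operatorname{Loc}(k)$. Evaluation $k\otimes_RH\to M$ gives maps
$$\operatorname{Hom}_{\mathcal E}(X,k)\otimes_RH\to\operatorname{Hom}_{\mathcal E}(X,k\otimes_RH)\to\operatorname{Hom}_{\mathcal E}(X,M).$$
The first is an equivalence for small $X$, and the composite is an equivalence for $X\in\operatorname{thick}(k)$. So the second is an equivalence for $X=W$. By (c), the cofibre of evaluation is null. ∎

By (a) and (c), fact (D) applies to both $\mathcal D$ and $\mathcal E$. Restriction from $\mathcal E$ to $\mathcal D$ preserves $\operatorname{Loc}(k)$, and by (c) it preserves null modules. Hence *restriction commutes with $L$*.

On the cochain side, $Q\otimes_RV\simeq k\otimes_SV$, so Lemma 2(b) gives
$$\mathsf D^b(R)=\{V\in\mathsf F^- : Q\otimes_RV\text{ is finite}\}.\tag{2}$$
By (A), this category contains $R$ and $k$.

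**Lemma 5.** *We have $V^*\simeq\Sigma^{-n}\operatorname{Hom}_S(V,S)$, and $V\mapsto V^*$ is a duality of $\mathsf D^b(R)$.*

*Proof.* Since $R$ is small over $S$, so is $\omega=\operatorname{Hom}_S(R,S)$. Base change preserves duals of small modules, so as $Q$-modules
$$Q\otimes_R\omega\simeq k\otimes_S\omega\simeq Q^\vee\simeq\Sigma^nQ.$$
Thus $k\otimes_R\omega\simeq\Sigma^nk$, and $\omega\simeq\Sigma^nR$ by Lemma 2(b). Therefore $\Sigma^nV^*\simeq\operatorname{Hom}_R(V,\omega)\simeq\operatorname{Hom}_S(V,S)$. The functor $\operatorname{Hom}_S(-,S)$ preserves smallness over $S$, and its $R$-linear biduality map is an equivalence on modules small over $S$. ∎

**Proposition 6.** *We have $\mathsf D^b(\mathcal E)=\mathsf B$, and $\Phi$ restricts to a duality between $\mathsf D^b(R)$ and this category.*

*Proof.* A module $M\in\mathsf D^b(\mathcal E)$ is a $k$-linear retract of the small $\mathcal E$-module $\mathcal E\otimes_{\mathcal D}M$, so $M\in\mathsf F^+$. By Lemma 3, it therefore suffices to consider $M=\Phi V$ with $V\in\mathsf F^-$. Put $Y=Q\otimes_RV$, so that $M\simeq\Phi_QY$ over $\mathcal D$. We show that the following are equivalent:

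1. $V\in\mathsf D^b(R)$;
2. $M$ is small over $\mathcal D$;
3. $\Gamma M\in\mathsf F^-$;
4. $\operatorname{Hom}_{\mathcal D}(k,M)$ is finite.

$1\Leftrightarrow4$. By (2) and Lemma 4(b), each says that $Y$ is finite.

$1\Rightarrow2$. This is Lemma 4(a).

$2\Rightarrow4$. By Lemma 4(b), $\operatorname{Hom}_{\mathcal D}(k,\mathcal D)\simeq\Sigma^{-n}k$ is finite, and finiteness passes to $\operatorname{thick}(\mathcal D)$.

$1\Rightarrow3$. By Lemma 4(d) and (1), $\Gamma M\simeq k\otimes_RV^*$. So $(\Gamma M)^\vee\simeq\Phi(V^*)$, which lies in $\mathsf F^+$ by Lemmas 5 and 3.

$3\Rightarrow4$. We have $\operatorname{Hom}_{\mathcal D}(k,M)\simeq\operatorname{Hom}_{\mathcal E}(W,M)\simeq\operatorname{Hom}_{\mathcal E}(W,\Gamma M)$. Since $W$ is small, the middle term lies in $\mathsf F^+$ and the last in $\mathsf F^-$. So they are finite. ∎

## 6. Proof of the theorem

**The left-hand equivalence.** By (1), $\operatorname{Hom}_{\mathcal E}(k,-)\circ\Phi\simeq(-)^*$. By Proposition 6 and Lemma 5, it follows that
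$$\operatorname{Hom}_{\mathcal E}(k,-):\mathsf D^b(\mathcal E)\to\mathsf D^b(R)$$
is an equivalence. It sends $k$ to $R$, so it induces $\mathsf D_{csg}(\mathcal E)\simeq\mathsf D_{sg}(R)$.

**The right-hand equivalence and part (b).** Propositions 1 and 6 give an equivalence $L:\mathsf D_{csg}(\mathcal E)\to\mathsf T$ with inverse $\tau_{\ge0}$. By (D), $L$ is extension of scalars, and $\mathsf D^b(L\mathcal E)$ consists of the null $\mathcal E$-modules whose restrictions to $\mathcal D$ lie in $\operatorname{thick}(L\mathcal D)$. We must show that this category is $\mathsf T$.

If $N\in\mathsf T$, then $N\simeq LM$ with $M$ small over $\mathcal D$. Restriction commutes with $L$, so $N\in\operatorname{thick}(L\mathcal D)$.

Conversely, let $N\in\mathsf D^b(L\mathcal E)$. The exact functor $L(\mathcal E\otimes_{\mathcal D}-)$ kills $\operatorname{Loc}(k)$ by Lemma 4(c), so it sends $L\mathcal D$ to $L\mathcal E$. Hence $L(\mathcal E\otimes_{\mathcal D}N)\in\operatorname{thick}(L\mathcal E)$. Now $\mathcal E=\Phi k\in\mathsf B$, so $L\mathcal E$ is of finite type. The identity of $N$ factors $k$-linearly as
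$$N\to L(\mathcal E\otimes_{\mathcal D}N)\to LN\simeq N.$$
So $N$ is of finite type, that is, $N\in\mathsf T$. ∎

## 7. Two by-products

**Independence of $U$.** The categories $\mathsf B$ and $\mathsf T$ do not involve $U$, so neither do $\mathsf D^b(\mathcal E)$, $\mathsf D^b(L\mathcal E)$ and $\mathsf D^b(R)=\Psi(\mathsf B)$.

Take $U$ unitary. Then $\pi_*S$ is polynomial, and by Hilbert's syzygy theorem an $S$-module is small exactly when its homotopy is finitely generated. Since $R$ is small over $S$, the category $\mathsf D^b(R)$ consists of the modules whose homotopy is finitely generated over $H^*(BG)$. This recovers the other definition of $\mathsf D^b(R)$ used in [GS, G].

**Gorenstein duality** [G, Theorem 5.1]. Let $d=\dim G$ and $Z=\operatorname{Hom}_S(k,S)$. The ring $S$ acts on $Z$ through $k$, and $k$ is small over $S$. Hence
$$C^*(U)\otimes_kZ\simeq k\otimes_SZ\simeq\operatorname{End}_S(k)\simeq C^*(U)^\vee.$$
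Comparing dimensions and degrees gives $Z\simeq\Sigma^{\dim U}k$. So $k^*\simeq\Sigma^dk$ by Lemma 5. Lemma 4(d) and (1) now give
$$\Gamma\mathcal E\simeq k\otimes_Rk^*\simeq\Sigma^d\,k\otimes_Rk\simeq\Sigma^dC^*(\Omega(BG^\wedge_p)).$$
The localization triangle of $\mathcal E$ is therefore Greenlees' norm sequence
$$\Sigma^dC^*(\Omega(BG^\wedge_p))\to C_*(\Omega(BG^\wedge_p))\to L\mathcal E .$$
We do not revisit the calculation of the norm map or the results on complete intersections in [G], which are separate from the theorem above.

## References

[Am] C. Amiot, *Cluster categories for algebras of global dimension 2 and quivers with potential*, Ann. Inst. Fourier 59 (2009), 2525–2590.

[AZ] M. Artin and J. J. Zhang, *Noncommutative projective schemes*, Adv. Math. 109 (1994), 228–287.

[BK] A. K. Bousfield and D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.

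[D1] W. G. Dwyer, *Strong convergence of the Eilenberg–Moore spectral sequence*, Topology 13 (1974), 255–265.

[D2] W. G. Dwyer, *Noncommutative localization in homotopy theory*, in: Noncommutative localization in algebra and topology, London Math. Soc. Lecture Note Ser. 330, Cambridge Univ. Press, 2006.

[DGI] W. G. Dwyer, J. P. C. Greenlees and S. Iyengar, *Duality in algebra and topology*, Adv. Math. 200 (2006), 357–402.

[GG] Y. Gao and Z. Gao, *Koszul duality for boundary categories*, arXiv:2611.02080.

[G] J. P. C. Greenlees, *The singularity category and duality for complete intersection groups*, arXiv:2504.03050.

[GS] J. P. C. Greenlees and G. Stevenson, *Morita theory and singularity categories*, Adv. Math. 365 (2020), 107055; arXiv:1702.07957.

[M] H. Miller, *Finite localizations*, Bol. Soc. Mat. Mexicana 37 (1992), 383–390.

[Se] J.-P. Serre, *Faisceaux algébriques cohérents*, Ann. of Math. 61 (1955), 197–278.
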